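\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rque}[theo]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
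\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{A short proof of Ihara's lemma for Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a two-dimensional modulo $p$ Galois representation of a
totally real field of degree $d$, with large image. Dimitrov proved Ihara's
lemma for the $\rho$-part of the cohomology in degree $d$ of a Hilbert modular
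variety by means of integral $p$-adic Hodge theory. We give a proof by the
Mayer--Vietoris sequence, after reduction modulo an auxiliary prime whose
Frobenius is unipotent. The same induction proves the vanishing of the
cohomology below degree $d$, so no vanishing theorem is needed as input. The
result holds for $p>d+1$, in any weight and with any level at $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Statement of the main result.}

Throughout, $F$ is a totally real field, $d=[F:\Q]$, $\go$ is its ring of
integers, $\A_f$ its ring of finite ad\`eles and $\widetilde F$ its Galois
closure. We write $\G_L$ for the absolute Galois group of a field $L$.
Frobenius elements are geometric.

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with
uniformizer $\varpi$ and residue field $\kappa$, and let
$\rho:\G_F\to\GL_2(\kappa)$ be continuous. Choose representatives
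$\tau_1=1,\dots,\tau_d$ of $\G_\Q/\G_F$ and put
$\rho_i(g)=\rho(\tau_i^{-1}g\tau_i)$ for $g\in\G_{\widetilde F}$. The large
image assumption of \cite{D2} reads:

\medskip
\noindent $\mathbf{(LI)}$ the representation
$\rho_1\otimes\dots\otimes\rho_d$ of $\G_{\widetilde F}$ is irreducible over
$\Fb_p$, and $p$ divides the order of its image.
\medskip

By a \emph{level} we mean an open subgroup $K=\prod_vK_v$ of
$\GL_2(\widehat\go)$; any factorizable open compact subgroup of $\GL_2(\A_f)$
is conjugate to one. The matrices which are upper triangular, resp.\ trivial,
modulo an ideal $\gn$ form the level $K_0(\gn)$, resp.\ $K(\gn)$. The Hilbert
modular variety
\[
Y_K=\GL_2(F)\backslash(\C\smallsetminus\R)^d\times\GL_2(\A_f)/K
\]
is called \emph{smooth} if the arithmetic groups uniformizing its components
are torsion free modulo their centres. Let $V$ be a finite free $\cO$-module
with a continuous action of $\prod_{v\mid p}K_v$ which is trivial on
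$K\cap F^\times$. It defines a local system $\bV$ on $Y_K$.

The letter $S$ denotes any finite set of primes of $F$ containing those above
$p$, those where $\rho$ ramifies and those where the levels under consideration
are not maximal. The algebra $\T^S=\cO[T_v,S_v\mid v\notin S]$ acts on
cohomology, and $\rho$ defines its maximal ideal
\[
\gm=\bigl(\varpi,\ T_v-\tr\rho(\Frob_v),\
S_v-\N(v)^{-1}\det\rho(\Frob_v)\ ;\ v\notin S\bigr).
\]

Finally, fix a prime $\gq\nmid p$. When $K_\gq\supset\SL_2(\go_\gq)$ there are
two degeneracy maps $\pr_1,\pr_2:Y_{K\cap K_0(\gq)}\to Y_K$. They are induced by
right translation by $1$ and by
$\eta=\left(\begin{smallmatrix}1&0\\0&\varpi_\gq\end{smallmatrix}\right)$,
where $\varpi_\gq$ is a uniformizer of $F_\gq$. The other customary
normalizations of $\pr_2$ differ from this one by an automorphism of $Y_K$.

\begin{theo}\label{main}
Assume $p>d+1$ and $\mathbf{(LI)}$, and let $Y_K$ be smooth.
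\begin{enumerate}
\item The module $\rH^j(Y_K,\bV)_\gm$ is zero for $j<d$, and free over $\cO$
for $j=d$.
\item If $K_\gq\supset\SL_2(\go_\gq)$, then
\[
\pr_1^*+\pr_2^*:\rH^d(Y_K,\bV)_\gm^{\oplus2}\longrightarrow
\rH^d(Y_{K\cap K_0(\gq)},\bV)_\gm
\]
is injective and its cokernel is flat over $\cO$.
\end{enumerate}
\end{theo}

\begin{rque}
Part (ii) contains the main theorem of Dimitrov \cite[\S3.1, Theorem 3.1]{D2}.
There $p$ is unramified in $F$, $K$ is maximal above $p$, and $V$ is algebraic
of weights $k_\tau\geq2$ with $p-1>\sum_\tau(k_\tau-1)$, which forces $p>d+1$.
(On such a $V$ the group $K\cap F^\times$ acts by a sign; if the sign is not
trivial, the sheaf is zero.) In \cite{D2} that theorem is combined with the
Taylor--Wiles method to obtain Theorems A and B, on modularity lifting and on
adjoint Selmer groups. We do not revisit these applications.
\end{rque}

\begin{rque}
Part (i) is known. It is due to Dimitrov \cite{D1}, \cite[Theorem 2.3]{D2} under
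the restrictions just listed. Caraiani and Tamiozzo \cite{CT} proved it for
$\rho$ with non-solvable image, using the Hodge--Tate period map. We use neither
result.
\end{rque}

\subsection{General strategy of the proof.}

The proof in \cite{D2} extends the method of Diamond and Taylor \cite{DT}. It
moves the problem to coherent cohomology in characteristic $p$ and concludes with
$q$-expansions. This requires arithmetic toroidal compactifications, Faltings'
comparison theorem, Fontaine--Laffaille theory, an integral
Bernstein--Gelfand--Gelfand complex, the theorem of Brylinski and Labesse, and a
prior proof of (i). None of these is used here.

Our argument is easiest to see for $d=1$. Suppose that the kernel of
$\pr_1^*+\pr_2^*$ modulo $\varpi$ contains an irreducible Galois module $W$.
Choose a prime $\ell\equiv1\pmod p$ whose Frobenius $g$ is unipotent and
non-trivial on $W$, and let $D$ be the difference of the two degeneracy maps
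\emph{at $\ell$}. Modulo $\ell$ the curve of level $K\cap K_0(\ell)$ consists of
two copies of $Y_K$, and $Dx$ restricts to $\pm(g-1)x$ on them. So if $gx=x$,
then $Dx$ comes from the supersingular points. For functions on these points
Ihara's lemma follows from strong approximation, and therefore $Dx=0$. As $D$ is
defined over $\Q$, it must kill all of $W$. Restricting to one copy of $Y_K$
gives $g=1$ on $W$, a contradiction. For general $d$ we take $\ell$ totally
split, $D$ becomes a product of $d$ differences, and $(g-1)^d$ replaces $g-1$.

The closest earlier work is that of Manning and Shotton \cite{MS} on Shimura
curves. Following Ribet \cite{Ri}, they pass to a definite quaternion algebra at
an auxiliary prime, and they too choose its Frobenius to be unipotent. They carry
Ihara's lemma back to the curve by Taylor--Wiles--Kisin patching; here the Galois
stability of $\ker D$ does this work. Other transfers from the definite case
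appear in \cite[\S5.1]{SZ} and \cite[\S7]{Bo}. The last step of the sketch is the
idea behind Mazur's principle (see \cite{Ri}). The use of partial Frobenius maps
to control the Galois action is taken from Nekov\'a\v r \cite{Ne}. Lemma
\ref{group} is a variant of \cite[Lemma 6.5]{D1}, itself in the line of
\cite{BLR}; we prove it in full.

Section \ref{models} collects the classical geometry that we need. The proof
occupies \S\S\ref{unipotent}--\ref{ihara}. From now on we assume $p>d+1$ and
$\mathbf{(LI)}$.

\section{Hilbert modular varieties at a split prime.}\label{models}

\subsection{Levels and localization.}

Fix a power $p^{n_0}$ so large that level $K(p^{n_0})$ is sufficiently small for
the moduli constructions below, and call $K$ \emph{small} if
$K\subset K(p^{n_0})$. Until \S\ref{end} all levels are small and cohomology has
coefficients in $\kappa$. We regard the localization at $\gm$ of a finite
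$\T^S$-module as the submodule killed by a power of $\gm$. It can only grow when
$S$ is enlarged.

The cohomology of the Borel--Serre boundary of $Y_K$ is induced from the Borel
subgroup, so its systems of Hecke eigenvalues belong to sums of two characters.
As $\rho$ is absolutely irreducible, this gives the standard isomorphism (see for
instance \cite[\S2.3]{CT})
\begin{equation}\label{boundary}
\rH_c^\bullet(Y_K)_\gm\overset{\sim}{\longrightarrow}\rH^\bullet(Y_K)_\gm .
\end{equation}

\subsection{Integral models.}\label{integral}

The variety $Y_K$ has a smooth quasi-projective model $\cY$ over $\Z[1/N]$,
where $N$ is divisible by $p$, by $\gq$, by the discriminant of $F$ and by the
primes where $K$ is not maximal. It is the moduli scheme of polarized
Hilbert--Blumenthal abelian schemes $A$ with level $K$ structure, divided by the
action of totally positive units on the polarization. Polarizations and level
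structures will be omitted from the notation.

Let $\ell\nmid N$ be a prime with $\ell\go=\gl_1\cdots\gl_d$. Fix an embedding
$\Qb\subset\Qb_\ell$, let $R\subset\Qb_\ell$ be the strict henselization of
$\Z_\ell$, and put $\oY=\cY_{\Fb_\ell}$. For $J\subset\{1,\dots,d\}$, adding
finite flat subgroups $C_i\subset A[\gl_i]$ of order $\ell$, for $i\in J$, to the
moduli problem gives a model $\cX_J$ over $\Z_{(\ell)}$ of the variety of level
$K\cap K_0(\prod_{i\in J}\gl_i)$. Denote its fibres over $\Qb_\ell$ and
$\Fb_\ell$ by $X_J$ and $\oX_J$.

Each $A[\gl_i^\infty]$ has dimension one and height two. By the Serre--Tate
theorem, the local geometry is therefore that of a product of modular curves, as
described in \cite{DR}. We use the following facts, for which we refer to
\cite{Ra}, \cite{Pa}, \cite[\S2]{Dia} and \cite[Appendix]{Ne}.

\smallskip
(a) The projection $\pi:\cX_J\to\cY_{\Z_{(\ell)}}$ is finite and flat. Replacing
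$(A,C_i)$ by $(A/C_i,A[\gl_i]/C_i)$ defines commuting automorphisms $w_i$ of
$\cX_J$, for $i\in J$. One has $\pi w_i^2=s_i\pi$, where $s_i(A)=A/A[\gl_i]$.

\smallskip
(b) Let $P_i\subset\oX_J$ be the locus where $C_i$ is the kernel of Frobenius on
$A[\gl_i]$, and let $Q_i=w_i(P_i)$. These are Cartier divisors on $\cX_{J,R}$
with sum $\oX_J$. They are exchanged by $w_i$ and preserved by $w_a$ for
$a\neq i$. They meet exactly where $A[\gl_i^\infty]$ is supersingular. \'Etale
locally at a point $z\in\oX_J$, the scheme $\cX_{J,R}$ is smooth over the product
of the $R$-curves $x_iy_i=\ell$, taken over the $i$ with $z\in P_i\cap Q_i$; here
$x_i$ and $y_i$ are equations of $P_i$ and $Q_i$.

\smallskip
(c) Dividing $A$ by the kernel of Frobenius on $A[\gl_i]$ defines the
\emph{partial Frobenius} $\varphi_i:\oY\to\oY$. The $\varphi_i$ are finite and
radicial of degree $\ell$. They commute with each other and with the $s_a$, and
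their product is the Frobenius endomorphism. By construction
\begin{equation}\label{onP}
\pi w_i=\varphi_i\pi\quad\text{on }P_i,\qquad\text{and}\qquad
\pi:\bigcap_{i\in J}P_i\overset{\sim}{\longrightarrow}\oY .
\end{equation}

\smallskip
(d) For $I\subset\{1,\dots,d\}$, let $\oY^I\subset\oY$ be the closed locus where
$A[\gl_i^\infty]$ is supersingular for all $i\in I$. It is proper if
$I\neq\varnothing$. Indeed, a Hilbert--Blumenthal abelian variety over a
discretely valued field of characteristic $\ell$ has either potentially good or
potentially totally toric reduction, and in the second case it is ordinary.

\smallskip
(e) The Hecke correspondences away from $\ell$, and the maps $\pr_1$, $\pr_2$,
are finite \'etale on these models. All the preceding constructions are
compatible with pull-back along them.

\subsection{The congruence relation.}

Let $f$ be the structure morphism of $\cY$. The sheaves $R^nf_!\kappa$ and
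$R^nf_*\kappa$ are locally constant, and commute with base change, over a dense
open subset of $\Spec\Z[1/N]$ (see \cite{De}). We call $\ell$ \emph{good} for $K$
if it lies in this subset and splits completely in $F$. For such $\ell$ we
identify the cohomology of $\oY$ with that of $Y_K$, with or without compact
support. We also write $\varphi_i$, $s_i$, $w_i$ for the pull-back maps on
cohomology.

\begin{lemma}\label{ES}
Let $\ell$ be good and prime to $S$. Assume that $\ell\equiv1\pmod p$ and that
$\det\rho(\Frob_{\gl_i})=1$ for all $i$. Then the $\varphi_i$ preserve
$\rH^j(Y_K)[\gm]$, and on this space
\[
s_i=1,\qquad \varphi_i^2-\tr\rho(\Frob_{\gl_i})\,\varphi_i+1=0,\qquad
\Frob_\ell=\varphi_1\cdots\varphi_d .
\]
\end{lemma}

\begin{proof}
This is the Eichler--Shimura relation. Let $t_i=\pi_*w_i\pi^*$ be the operator
defined by $\cX_{\{i\}}$. Traces for finite flat maps commute with base change,
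so we can compute it on the special fibre $P_i+Q_i$. Both divisors are copies of
$\oY$, on which $(\pi,\pi w_i)$ becomes $(1,\varphi_i)$ and $(\varphi_i,s_i)$
respectively. Hence $t_i=\varphi_i+\ell s_i\varphi_i^{-1}$. According to the
normalization of the complex uniformization, $(t_i,s_i)$ is either
$(T_{\gl_i},S_{\gl_i})$ or $(T_{\gl_i}S_{\gl_i}^{-1},S_{\gl_i}^{-1})$. In both
cases the $\varphi_i$ commute with all of $\T^S$, and on the $\gm$-torsion
$s_i=1$ and $t_i=\tr\rho(\Frob_{\gl_i})$. The last formula follows from (c).
\end{proof}

\subsection{Nearby cycles.}

For $I\subset J$ put $\oX_J^I=\bigcap_{i\in I}(P_i\cap Q_i)$.

\begin{lemma}\label{nearby}
The sheaves of nearby cycles of $\cX_{J,R}$ are
$R^a\Psi\kappa\cong\bigoplus_{I\subset J,\,|I|=a}\kappa_{\oX_J^I}$, compatibly
with the Hecke correspondences away from $\ell$.
\end{lemma}

\begin{proof}
Fix an isomorphism $\mu_p\cong\Z/p\Z$ over $R$. A local equation of $P_i$ is
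invertible on the generic fibre. Units are \'etale locally $p$-th powers, so the
Kummer classes of these equations glue to a section $\theta_i$ of
$R^1\Psi\kappa$. Off $P_i\cap Q_i$ the equation can be taken to be $1$ or $\ell$,
and $\theta_i$ vanishes there. The cup products $\prod_{i\in I}\theta_i$ thus
define a map from the direct sum to $R^a\Psi\kappa$, which is Hecke compatible by
(e).

At the node of $xy=\ell$ the nearby cycles have the basis consisting of $1$ and
the Kummer class of $x$. Nearby cycles commute with smooth pull-back and with
external products \cite[Th\'eor\`eme 4.7]{Il}. By (b), our map is therefore an
isomorphism on every stalk.
\end{proof}

\section{Unipotent elements.}\label{unipotent}

Let $L/\Q$ be a finite Galois extension containing $\widetilde F(\mu_p)$ and such
that $\rho$ is trivial on $\G_L$. Put $\Gamma=\Gal(L/\widetilde F)$, and let $H$
be the normal subgroup generated by the elements of $p$-power order. Every
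character $H\to\Fb_p^\times$ is trivial. In particular
\begin{equation}\label{nochar}
H\text{ acts trivially on }\mu_p,\quad\text{and}\quad\det\rho_i=1\text{ on }H .
\end{equation}
In this section representations are over $\Fb_p$. The $\rho_i$ all have the same
image. By $\mathbf{(LI)}$ it is irreducible and has order divisible by $p$. Its
unipotent elements generate $\rho_i(H)$.

\begin{lemma}\label{group}
\begin{enumerate}
\item There is $h\in H$ with $\tr\rho(h)\neq\pm2$.
\item Let $W\neq0$ be a finite-dimensional representation of $H$. Assume that,
for every $h\in H$, each eigenvalue of $h$ on $W$ is an eigenvalue of
$\rho_1(h)\otimes\dots\otimes\rho_d(h)$. Then there is $u\in H$ such that all the
$\rho_i(u)$ are unipotent and $(u-1)^dW\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the image of $H$ in $\PGL_2(\Fb_p)$ is a non-trivial $p$-group. It
fixes a unique line, which is then stable under $\Gamma$. This contradicts
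irreducibility.

(ii) Suppose that $d=1$ and that the claim fails. Then the elements of $p$-power
order act trivially on $W$, hence so does $H$. Every $\rho(h)$ then has the
eigenvalue $1$, hence trace $2$, contrary to (i).

Let now $d\geq2$, so that $p\geq5$. We may take $W$ irreducible. By Dickson's
theorem \cite[Theorem 2.47]{DDT} the projective image of $\Gamma$ is conjugate to
$\PSL_2(\F_r)$ or $\PGL_2(\F_r)$ for some $r=p^\nu$. After conjugation we thus
have $\rho_i(H)=\SL_2(\F_r)$ for all $i$. Choose $\sigma_1,\dots,\sigma_m$ among
the $\rho_i|_H$, one for each of the distinct kernels of the resulting maps
$H\to\PSL_2(\F_r)$. Since $\PSL_2(\F_r)$ is non-abelian simple, $H$ maps onto
$\PSL_2(\F_r)^m$. Since $\SL_2(\F_r)$ is perfect,
$\sigma=(\sigma_a):H\to\SL_2(\F_r)^m$ is also onto.

For $0\leq e<\nu$, let $\sigma_{a,e}$ be obtained from $\sigma_a$ by raising
matrix entries to the power $p^e$. The automorphisms of $\PSL_2(\F_r)$ are
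generated by $\PGL_2(\F_r)$ and field automorphisms, and $H$ has no non-trivial
character. So each $\rho_i|_H$ is isomorphic to some $\sigma_{a,e}$. Distinct $i$
give distinct pairs $(a,e)$. For if $\rho_i|_H\cong\rho_{i'}|_H$, then
$\rho_{i'}$ is a twist of $\rho_i$ by Schur's lemma, and
$\rho_i\otimes\rho_{i'}$ is reducible. Let $E$ be the set of these $d$ pairs.

The normal subgroup $\ker\sigma$ acts unipotently on the irreducible module $W$,
hence trivially. By the classification of the irreducible representations of
$\SL_2(\F_r)$ in characteristic $p$ \cite{BN},
\[
W\cong\bigotimes_{a,e}\Sym^{n_{a,e}}\sigma_{a,e},\qquad 0\leq n_{a,e}\leq p-1 .
\]
We claim that $\sum n_{a,e}\geq d$. Suppose not, and fix $a$. Take $h$ with
$\sigma_a(h)=\mathrm{diag}(\zeta,\zeta^{-1})$, where $\zeta$ generates
$\F_r^\times$, and with the other components of $\sigma(h)$ trivial. The
assumption on eigenvalues gives
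\[
\sum_e(n_{a,e}-\epsilon_e)p^e\equiv0\pmod{r-1},
\]
where $\epsilon_e=\pm1$ if $(a,e)\in E$ and $\epsilon_e=0$ otherwise. As
$|n_{a,e}-\epsilon_e|\leq d\leq p-2$, the sum has absolute value less than $r-1$,
so it is zero. Reducing modulo successive powers of $p$ gives
$n_{a,e}=\epsilon_e$ for all $e$. Thus $n_{a,e}=1$ for all $d$ pairs in $E$, a
contradiction.

We can therefore choose integers $0\leq b_{a,e}\leq n_{a,e}$ with sum $d$. Take
$u\in H$ such that every $\sigma_a(u)$ acts on the standard basis by $x\mapsto x$,
$y\mapsto x+y$. The coefficient of $\bigotimes x^{b_{a,e}}y^{n_{a,e}-b_{a,e}}$ in
$u^t\bigl(\bigotimes y^{n_{a,e}}\bigr)$ is $t^d\prod\binom{n_{a,e}}{b_{a,e}}$.
Taking the $d$-th finite difference in $t$, we see that its coefficient in
$(u-1)^d\bigl(\bigotimes y^{n_{a,e}}\bigr)$ is
$d!\prod\binom{n_{a,e}}{b_{a,e}}$, which is not zero in $\F_p$.
\end{proof}

\section{Cohomology of the special fibre.}\label{special}

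In this section $\ell$ is good for $K$. We add $\gl_1,\dots,\gl_d$ to $S$, and
write $\bH^n$ and $\bH^n_c$ for cohomology localized at the resulting ideal $\gm$.

\subsection{Faces and specialization.}

A \emph{face} $Z$ of $\oX_J$ is the intersection of a specified, possibly empty,
family of the divisors $P_i$, $Q_i$ ($i\in J$). Let $c(Z)$ be the number of $i$
for which both $P_i$ and $Q_i$ occur in the family. Call $i\in J$ \emph{free} for
$Z$ if neither occurs. For a free index $i$, the closed covering of $Z$ by
$Z\cap P_i$ and $Z\cap Q_i$ gives a Mayer--Vietoris sequence
\begin{equation}\label{MV}
\cdots\to\bH^{k-1}(Z\cap P_i\cap Q_i)\overset{\delta}{\to}\bH^k(Z)\to
\bH^k(Z\cap P_i)\oplus\bH^k(Z\cap Q_i)\to\cdots,
\end{equation}
and likewise with compact support. If no index is free, then a suitable product
of the $w_i$ moves $Z$ into $\bigcap_{i\in J}P_i$. By \eqref{onP}, $Z$ is then
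Hecke equivariantly isomorphic to some $\oY^I$ with $|I|=c(Z)$.

The map $\bH_c^\bullet(Z)\to\bH^\bullet(Z)$ is an isomorphism for every face. For
the $\oY^I$ this follows from \eqref{boundary} if $I=\varnothing$, and from (d)
otherwise. The general case follows from \eqref{MV} and the five lemma, by
induction on the number of free indices.

Hence, although $f:\cX_{J,R}\to\Spec R$ is not proper, we can define a
specialization map
\[
\spe:\bH^n(\oX_J)\cong\bH_c^n(\oX_J)=\rH^n(\Spec R,Rf_!\kappa)_\gm
\longrightarrow\bH^n(\cX_{J,R})\longrightarrow\bH^n(X_J).
\]
It commutes with pull-back by the finite morphisms $\pi$, $w_i$, $\pr_1$, $\pr_2$.
For $J=\varnothing$ it is the identification already made. The class on
$\cX_{J,R}$ restricts on $\oX_J$ to the class we started from. So the composite of
$\spe$ with the natural map $\rH^n(X_J)\to\rH^n(\oX_J,R\Psi\kappa)$ is the edge
map of the spectral sequence provided by Lemma \ref{nearby}:
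\begin{equation}\label{SS}
\mathrm{E}_2^{k,a}=\bigoplus_{I\subset J,\ |I|=a}\bH^k(\oX_J^I)\ \Longrightarrow\
\rH^{k+a}(\oX_J,R\Psi\kappa)_\gm .
\end{equation}

\subsection{The lowest degree.}

For $j\geq0$ consider the assumption:

\medskip
\noindent $\mathbf{(V}_j\mathbf{)}$ $\rH^n(Y_{K'})_\gm=0$ for all $n<j$, all
small levels $K'$ and all $S$.
\medskip

It is empty for $j=0$. For a face $Z$ put $h^n(Z)=\bH^{n-c(Z)}(Z)$.

\begin{prop}\label{lowest}
Assume $\mathbf{(V}_j\mathbf{)}$. Then for every $J$ and every face $Z$ of
$\oX_J$:
\begin{enumerate}
\item $h^n(Z)=0$ for $n<j$;
\item if $i$ is free for $Z$, there is an exact sequence
\[
0\to h^j(Z\cap P_i\cap Q_i)\overset{\delta}{\to}h^j(Z)\to
h^j(Z\cap P_i)\oplus h^j(Z\cap Q_i);
\]
\item $\spe:\bH^j(\oX_J)\to\bH^j(X_J)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{MV}, (i) implies (ii). It also implies (iii). Indeed, the differentials
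of \eqref{SS} arriving at position $(j,0)$ start from subquotients of
$\mathrm{E}_2^{j-1-a,a}=\bigoplus_{|I|=a}h^{j-1}(\oX_J^I)=0$, so the edge map is
injective.

We prove (i) by induction on $j$, the case $j=0$ being trivial. For $j>0$ all three
statements hold with $j-1$ in place of $j$, and it remains to show that
$h^{j-1}(Z)=0$. For any $I$, repeated use of (ii) and then (iii) gives
\[
\bH^{j-1-|I|}(\oY^I)\cong h^{j-1}(\oX_I^I)\hookrightarrow h^{j-1}(\oX_I)
\hookrightarrow\bH^{j-1}(X_I).
\]
The last group is zero by $\mathbf{(V}_j\mathbf{)}$, since $X_I$ is a Hilbert
modular variety of small level. So $h^{j-1}$ vanishes on the faces without free
index. By (ii) and induction on the number of free indices, it vanishes on all
faces.
\end{proof}

\subsection{The supersingular points.}

Let $j\leq d$. If $j=d$, assume that $K_\gq\supset\SL_2(\go_\gq)$ and that $\ell$
is also good for $K\cap K_0(\gq)$, and write $Z_0(\gq)$ for the face corresponding
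to $Z$ at that level. Define
\begin{equation}\label{defN}
\cN(Z)=\begin{cases}
h^j(Z)&\text{if }j<d,\\
\ker\bigl(\pr_1^*+\pr_2^*:h^d(Z)^{\oplus2}\to h^d(Z_0(\gq))\bigr)&\text{if }j=d.
\end{cases}
\end{equation}
From now on $J=\{1,\dots,d\}$, and we drop the subscript $J$. Put
$Z_i=\oX^{\{1,\dots,i\}}$. Thus $Z_0=\oX$, and $\pi$ identifies $Z_d$ with the
supersingular locus of $\oY$. The next lemma is the well known definite case of
Ihara's lemma (compare \cite{DT}).

\begin{lemma}\label{definite}
$\cN(Z_d)=0$.
\end{lemma}

\begin{proof}
For $j<d$ the group $h^j(Z_d)$ is cohomology in negative degree. Let $j=d$ and
$(f_1,f_2)\in\cN(Z_d)$; these are two functions on the supersingular points of
$\oY$.

Fix such a point $A$, with a trivialization of its prime-to-$\ell$ Tate module
lifting the level structure. Since $A$ is isogenous to the $d$-th power of a
supersingular elliptic curve, $B=\End_\go(A)\otimes\Q$ is a quaternion algebra over
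$F$, and the trivialization identifies $B\otimes_F\A_f^\ell$ with
$\mathrm{M}_2(\A_f^\ell)$. Here $\A_f^\ell$ denotes the finite ad\`eles away from
$\ell$. Along the Hecke orbit of $A$, the $f_i$ pull back to locally constant
functions on $\GL_2(\A_f^\ell)$. These are invariant on the right under
$\SL_2(\go_\gq)$, and on the left under the group $\Lambda$ of elements of reduced
norm one in $\End_\go(A)\otimes\Z_{(\ell)}$.

We have $f_1(x)=-f_2(x\eta)$. So $f_1$ is right invariant under $\SL_2(\go_\gq)$
and $\eta\SL_2(\go_\gq)\eta^{-1}$, which generate $\SL_2(F_\gq)$. This subgroup is
normal, so $f_1$ is also left invariant under it. By strong approximation,
$\Lambda\cdot\SL_2(F_\gq)$ is dense in $\SL_2(\A_f^\ell)$. Hence on each orbit
$f_1$ factors through the determinant, and consequently
\[
\bigl(T_v^2-(\N(v)+1)^2S_v\bigr)f_1=0\qquad\text{for all }v\notin S .
\]
By Lemma \ref{group}(i), \eqref{nochar} and Chebotarev's theorem, there is
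$v\notin S$ with $\N(v)\equiv1\pmod p$, $\det\rho(\Frob_v)=1$ and
$\tr\rho(\Frob_v)\neq\pm2$. For this $v$ the operator above is not in $\gm$. Thus
$f_1=0$, and then $f_2=0$.
\end{proof}

\begin{prop}\label{restriction}
Assume $\mathbf{(V}_j\mathbf{)}$. An element of $\cN(\oX)$ which restricts to zero
on every $P_i$ and every $Q_i$ is zero.
\end{prop}

\begin{proof}
Taking kernels is left exact, so Proposition \ref{lowest}(ii) remains true with
$\cN$ in place of $h^j$. We show by descending induction on $i$ that an element
$x\in\cN(Z_i)$ is zero if it restricts to zero on $Z_i\cap P_a$ and $Z_i\cap Q_a$
for all $a>i$. The case $i=d$ is Lemma \ref{definite}, and the case $i=0$ is the
proposition.

Let $i<d$. The assumption for $a=i+1$ gives $x=\delta y$ with $y\in\cN(Z_{i+1})$.
Let $a>i+1$. The map $\delta$ commutes with restriction to $P_a$, and
$\delta:\cN(Z_{i+1}\cap P_a)\to\cN(Z_i\cap P_a)$ is injective. So $y$ restricts to
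zero on $Z_{i+1}\cap P_a$, and in the same way on $Z_{i+1}\cap Q_a$. By induction
$y=0$.
\end{proof}

\section{Ihara's lemma for Hilbert modular varieties.}\label{ihara}

\subsection{Constant coefficients.}

\begin{theo}\label{constant}
Let $K$ be small. Then $\rH^j(Y_K)_\gm=0$ for $j<d$. If
$K_\gq\supset\SL_2(\go_\gq)$, then $\pr_1^*+\pr_2^*$ is injective on
$\rH^d(Y_K)_\gm^{\oplus2}$.
\end{theo}

\begin{proof}
We treat the degrees $j=0,\dots,d$ in turn, for all $K$ and $S$ at once. So we may
assume $\mathbf{(V}_j\mathbf{)}$. Put $M=\rH^j(Y_K)[\gm]$ if $j<d$, and let $M$ be
the kernel of $\pr_1^*+\pr_2^*$ on $\rH^d(Y_K)[\gm]^{\oplus2}$ if $j=d$. In the
second case all operators act diagonally on pairs. It is enough to show that $M=0$.

Suppose that $M\neq0$. It is a finite $\G_\Q$-module. Choose the field $L$ of
\S\ref{unipotent} so large that $\G_L$ acts trivially on $M$, and let
$W\subset M\otimes_\kappa\Fb_p$ be an irreducible $\Gamma$-submodule.

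\medskip
1) \emph{Choice of $\ell$.} Let $h\in H$. By Chebotarev's theorem there are a prime
$\ell$, prime to $S$ and good for the one or two levels at hand, and an embedding
$\Qb\subset\Qb_\ell$ for which $\Frob_\ell=h$. We can number the $\gl_i$ so that
$\rho(\Frob_{\gl_i})$ is conjugate to $\rho_i(h)$. By \eqref{nochar}, Lemma
\ref{ES} applies, and by (e) the $\varphi_i$ preserve $M$. So $h$ acts on $M$ as the
product of the commuting operators $\varphi_i$, and $\varphi_i$ is killed by the
characteristic polynomial of $\rho_i(h)$. This shows that $W$ satisfies the
assumption of Lemma \ref{group}(ii).

Let $u\in H$ be given by that lemma, and fix $\ell$ as above with $\Frob_\ell=u$.
On $M$ we now have $s_i=1$ and $(\varphi_i-1)^2=0$. Expanding
$u=\prod_i\bigl(1+(\varphi_i-1)\bigr)$ gives
\begin{equation}\label{top}
(u-1)^d=d!\,\prod_{i=1}^d(\varphi_i-1)\qquad\text{on }M .
\end{equation}

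\medskip
2) \emph{The map $D$.} Put $D=\prod_{i=1}^d(1-w_i)\circ\pi^*$. This formula defines
maps on the cohomology of the generic fibres and of the special fibres, and they
correspond under $\spe$. Let $M'\subset M$ be the kernel of $D$ on the generic
fibre. It is stable under $\G_\Q$, because $\pi$ and the $w_i$ are defined over
$\Q$. By Proposition \ref{lowest}(iii), $M'$ is also the kernel of the map on the
special fibre,
\[
D:M\subset\cN(\oY)\longrightarrow\cN(\oX).
\]
We claim that
\begin{equation}\label{key}
(u-1)^dM'=0\qquad\text{and}\qquad(u-1)^dM\subset M'.
\end{equation}

By \eqref{onP}, the restriction of $Dx$ to $\bigcap_iP_i\cong\oY$ is
$\prod_i(1-\varphi_i)x$. With \eqref{top}, this proves the first assertion.

For the second, let $x\in(u-1)^dM$. By \eqref{top} we have $\varphi_ix=x$ for all
$i$. Fix $i$ and put $y=(1-w_i)\pi^*x$. By \eqref{onP}, $y$ restricts on $P_i$ to
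$\pi^*(1-\varphi_i)x=0$. Since $s_ix=x$ we have $w_iy=-y$, so $y$ restricts to zero
on $Q_i$ too. The $w_a$ with $a\neq i$ preserve $P_i$ and $Q_i$, so
$Dx=\prod_{a\neq i}(1-w_a)\,y$ also restricts to zero on both. This holds for every
$i$, and Proposition \ref{restriction} gives $Dx=0$.

\medskip
3) \emph{Conclusion.} By \eqref{key}, the $\Gamma$-submodule
$W\cap(M'\otimes\Fb_p)$ of $W$ contains $(u-1)^dW$, which is not zero. As $W$ is
irreducible, $W\subset M'\otimes\Fb_p$. But then $(u-1)^dW=0$ by \eqref{key}, a
contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}.}\label{end}

Let $K$ and $V$ be as in Theorem \ref{main}, and put $V_\kappa=V/\varpi V$. For
large $n$ the level $K'=K\cap K(p^n)$ is small and acts trivially on $V_\kappa$.
Also $K'_\gq=K_\gq$. Since $Y_K$ is smooth, $Y_{K'}\to Y_K$ is a finite Galois
covering. If $\Delta$ is its group, the Hochschild--Serre spectral sequence reads
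\[
\rH^a\bigl(\Delta,\rH^b(Y_{K'},\kappa)_\gm\otimes V_\kappa\bigr)\ \Longrightarrow\
\rH^{a+b}(Y_K,\bV_\kappa)_\gm .
\]
By Theorem \ref{constant}, it follows that $\rH^j(Y_K,\bV_\kappa)_\gm=0$ for $j<d$,
and that pull-back embeds $\rH^d(Y_K,\bV_\kappa)_\gm$ into
$\rH^d(Y_{K'},\kappa)_\gm\otimes V_\kappa$. Multiplication by $\varpi$ gives exact
sequences
\[
0\to\rH^j(Y_K,\bV)_\gm\otimes\kappa\to\rH^j(Y_K,\bV_\kappa)_\gm\to
\rH^{j+1}(Y_K,\bV)_\gm[\varpi]\to0 .
\]
The integral cohomology groups are finitely generated over $\cO$, so the sequences
for $j<d$ prove (i).

The sequence for $j=d$ shows that $\rH^d(Y_K,\bV)_\gm\otimes\kappa$ embeds into
$\rH^d(Y_{K'},\kappa)_\gm\otimes V_\kappa$, compatibly with $\pr_1^*$ and
$\pr_2^*$. By Theorem \ref{constant} for $K'$, the map in (ii) is therefore
injective modulo $\varpi$. Its source and target are finite free $\cO$-modules, by
(i) for $K$ and for $K\cap K_0(\gq)$. Hence it is injective with free cokernel.
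\qed

\end{document}
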